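\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\x}{\mathbf x}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Beta}{\mathrm{Beta}}

\title[Sharp asymptotics for SIRS on star graphs]{Sharp asymptotics for the survival time of the SIRS process on star graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the survival time $\tau$ of the SIRS process on a star with $n$ leaves, with infection rate $\la$ and deimmunization rate $\alpha$. For fixed $\alpha$, Lam, Nguyen and Yang found the order of $\E\tau$ when $\la^2n$ is large. We find its asymptotic value, uniformly over all $\la>0$, and prove an exponential limit law. For example, if $\la\to0$ and $\la^2n\to\infty$, then $\E\tau\sim(\la^2n)^\alpha/(\alpha\Gamma(1+\alpha))+\log(\la n)$.

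We also remove the assumption that $\alpha$ is fixed, and determine $\E\tau$ up to absolute constants for every $(n,\la,\alpha)$. The answer has a transition at $\alpha=\la^2n/(1+2\la)$, above which the exponential growth rate is that of the SIS process. We find the polynomial prefactor on both sides of the transition, and a stretched exponential correction with exponent $1/3$ at the transition. All results also hold when only the root gains immunity.
\end{abstract}

\maketitle

\section{Introduction}

This paper computes how long the SIRS process survives on a star graph, over the whole range of its parameters.

In the SIRS process, every vertex of a graph is susceptible ($S$), infected ($I$) or immune ($R$). The following transitions occur independently.
\begin{itemize}
\item A susceptible vertex becomes infected at rate $\la$ times its number of infected neighbors.
\item An infected vertex recovers, and becomes immune, at rate $1$.
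\item An immune vertex becomes susceptible at rate $\alpha$.
\end{itemize}
Let $X$ be this process on the star with $n$ leaves, started with the root infected and all leaves susceptible. Let $Y$ be the variant in which a leaf becomes susceptible as soon as it recovers. The \emph{survival time} $\tau$ is the first time at which no vertex is infected. Throughout, we put
$$a=\frac{\la}{1+\la},\qquad \beta=1-a=\frac1{1+\la}.$$

The case $\alpha=\infty$ is the SIS process. Its survival on stars has been a basic tool since the work of Pemantle \cite{Pem}; see also Huang and Durrett \cite{HD}. Cator and Van Mieghem \cite{CV} analyzed it through exact balance equations. For fixed $\la$, Jo \cite{Jo} proved that its mean survival time is asymptotic to a constant multiple of
\begin{equation}\label{eq:SIS}
n^{-1/(1+2\la)}\Big(1+\frac{\la^2}{1+2\la}\Big)^n.
\end{equation}

Less is known for SIRS, although stars are also central to recent work on larger graphs \cite{GKK,HDM,LN}. Ferreira, Sander and Pastor-Satorras \cite{FSP} predicted the scale $(\la^2n)^\alpha$. Friedrich, G\"obel, Klodt, Krejca and Pappik \cite{FGKKP} proved $\E\tau=O(n^\alpha\log n)$, and G\"obel, Klodt, Krejca and Pappik \cite{GKKP} confirmed the prediction up to subpolynomial factors. The strongest result we know of is due to Lam, Nguyen and Yang.

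\begin{theorem}[\cite{LNY}]\label{thm:LNY}
Fix $\alpha>0$. There is a constant $C_0$ such that the following holds for $X$ and $Y$ and all large $n$. If $\la\ge C_0/\sqrt n$, then $\E\tau\approx_\alpha(a^2n)^\alpha+\log n$. Otherwise $\max\{\log(\la n),1\}\lesssim_\alpha\E\tau\lesssim_\alpha\log n$.
\end{theorem}

Our first result replaces these bounds by one asymptotic formula. Let $Q_1$ and $Q_0$ be the generators of a single leaf when the root is, respectively is not, infected. Consider the Markov chain on probability vectors (indexed by the states of a leaf) with step
\begin{equation}\label{eq:chain}
\x\mapsto\x\,e^{\zeta Q_0}e^{\xi Q_1},\qquad \zeta\sim\Exp(\alpha),\quad \xi\sim\Exp(1)\ \text{ independent}.
\end{equation}
It has a unique stationary law (Section \ref{sec:limit}). Let $Z=\x(I)/a$ under this law, and put
$$A=A(\alpha,\la)=\frac{1+\alpha}{\alpha\,\Gamma(1+\alpha)\,\E Z^{-\alpha}},\qquad J(c)=\frac{1-e^{-c}}c+\int_0^c\frac{1-e^{-t}}t\,dt.$$
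Note that $J(0+)=1$, and $J(c)=\log c+O(1)$ for $c\ge1$.

\begin{theorem}\label{thm:sharp}
Fix $\alpha>0$. For both $X$ and $Y$, as $n\to\infty$ and uniformly in $\la\in(0,\infty)$,
$$\E\tau=(1+o(1))\big(A\,(a^2n)^\alpha+J(an)\big).$$
If $a^2n\to\infty$, then $(\tau-\log(an))/(A(a^2n)^\alpha)$ converges in distribution to $\Exp(1)$. Moreover $A\approx_\alpha1$, and
$$A_Y=\frac{(1+\alpha)\,\Gamma(1+\beta)}{\alpha\,\Gamma(1+\alpha+\beta)},\qquad A_X=\frac{1+O_\alpha(\la)}{\alpha\,\Gamma(1+\alpha)}.$$
\end{theorem}

We next let $\alpha$ vary freely. Set $f_n=1$ and $u_{n+1}=v_{n+1}=0$, and for $k=n,\dots,1$ put
\begin{equation}\label{eq:rec}
u_k=\frac{k(f_k+u_{k+1})}{k+\alpha},\qquad v_k=\beta\Big(\frac{\alpha u_k}k+v_{k+1}\Big),\qquad f_{k-1}=\frac{kf_k+u_k+v_k}{\la(n-k+1)}.
\end{equation}
Define $\cN=(f_0+\dots+f_n)/(f_0+u_1+v_1)$.

\begin{theorem}\label{thm:order}
For both $X$ and $Y$ and all $n\ge1$, $\la>0$, $\alpha>0$, we have, with absolute constants,
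$$\E\tau\approx\log(2+an)+\begin{cases}\big((1+a^2n)^\alpha-1\big)/\alpha,&\alpha\le1,\\ \cN,&\alpha\ge1.\end{cases}$$
\end{theorem}

In particular, immunity of the leaves changes $\E\tau$ by at most an absolute factor. To evaluate $\cN$, put $\alpha_c=\la^2n/(1+2\la)$ and $m=\min\{\alpha,a^2n\}$, and
$$\Lambda=\begin{cases}n\log\big(1+\frac\alpha n\big)+\alpha\log\frac{a^2(n+\alpha)}\alpha,&\alpha\le\alpha_c,\\[4pt] n\log\big(1+\frac{\la^2}{1+2\la}\big),&\alpha\ge\alpha_c,\end{cases}\qquad
\gamma=\begin{cases}\frac12+\beta+\frac{2\alpha}{(1+2\la)(\alpha_c-\alpha)},&\alpha<\alpha_c,\\[4pt] \frac{\alpha}{(1+2\la)(\alpha-\alpha_c)},&\alpha>\alpha_c.\end{cases}$$

\begin{theorem}\label{thm:trans}
\begin{enumerate}
\item[(i)] For all parameters, $0\le\Lambda-\log\cN\lesssim(1+m)^{1/3}$.
\item[(ii)] If $|\alpha_c/\alpha-1|\ge\ep>0$, then $\cN\approx_\ep(1+m)^{-\gamma}e^\Lambda$.
\item[(iii)] If $\la$ is fixed and $\alpha=\alpha_c$, then $\Lambda-\log\cN\approx_\la n^{1/3}$ for large $n$.
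\end{enumerate}
\end{theorem}

\begin{remark}
For fixed $\la$, the SIRS process reaches the exponential rate of \eqref{eq:SIS} at the finite value $\alpha=\alpha_c$. It has the same order as \eqref{eq:SIS} once $\alpha\ge n\log n$. We do not identify the leading constant when $\alpha\to\infty$. When $\alpha/\alpha_c\to1$, the exact order is given by \eqref{eq:rec} but not in closed form.
\end{remark}

Section \ref{sec:prelim} sets up the basic identities. Sections \ref{sec:upper} and \ref{sec:lower} prove the upper and lower bounds in Theorem \ref{thm:order}. Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}, and Section \ref{sec:trans} proves Theorem \ref{thm:trans}. The proofs do not use Theorem \ref{thm:LNY}.

\subsection{High-level proof sketch}
As in \cite{FSP,LNY}, we cut time into rounds at the infections of the root. The main difficulty in \cite{LNY} is that a run of short rounds can deplete the infected leaves. We avoid following such runs by working with the total expected time spent in each state. For $Y$, the generating functions of these times satisfy a closed system of differential equations.

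For $X$ there is one extra term, which counts immune leaves. We bound it by tagging a leaf and applying a maximum principle to the rest of the star. This takes the place of monotonicity. The ratio of two generating functions then satisfies a Riccati equation with a controlled error, and Theorems \ref{thm:order} and \ref{thm:trans} follow from comparison arguments.

For fixed $\alpha$, the state of the leaves at the recoveries of the root is close to the chain \eqref{eq:chain}. A round with $anZ$ infected leaves fails with probability about $\Gamma(1+\alpha)(a^2nZ)^{-\alpha}$. The Riccati comparison supplies the domination needed to average this over $Z$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We write $f\lesssim g$ if $f\le Cg$, and $f\approx g$ if $f\lesssim g\lesssim f$. Constants are absolute unless a subscript or the text says otherwise. We put $y=a^2n$, write $h_k$ for the $k$-th harmonic number, and set
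$$q=\alpha\int_0^1u^{\alpha-1}(1-a^2u)^n\,du.$$
From $1-yu\le(1-a^2u)^n\le e^{-yu}$ we get
\begin{equation}\label{eq:q}
\tfrac12(2+2y)^{-\alpha}\le q\le\min\{1,\Gamma(1+\alpha)y^{-\alpha}\}.
\end{equation}
Statements without a subscript $X$ or $Y$ apply to both processes.

\subsection{Rounds of a process}
Let $\tau^*\ge\tau$ be the first time at which the root is susceptible and no leaf is infected. A \emph{round} begins at time $0$ and at each reinfection of the root. In round $i$ the root is infected for a time $\xi_i\sim\Exp(1)$, then immune for a time $\zeta_i\sim\Exp(\alpha)$, and then susceptible. The round \emph{fails} if it ends at $\tau^*$. Let $N$ be the number of rounds, including the failed one. Let $K_i$ be the number of infected leaves when the root recovers in round $i$.

Once the root is susceptible, each infected leaf independently tries to infect it before recovering with probability $a$. So, given the past up to the $i$-th recovery of the root, round $i$ fails with probability
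\begin{equation}\label{eq:fail}
\E\big[(1-ae^{-\zeta_i})^{K_i}\mid K_i\big]=\alpha\int_0^1u^{\alpha-1}(1-au)^{K_i}\,du.
\end{equation}

\subsection{Occupation times}
Let $g$ be the expected time spent in each configuration before $\tau^*$. Let $g_I(k),g_R(k),g_S(k)$ be its sums over configurations with $k$ infected leaves and the indicated state of the root, so that $g_S(0)=0$. Let $s(k)$ and $r(k)$ be the sum defining $g_I(k)$, weighted by the number of susceptible and of immune leaves, respectively. Then $s(k)+r(k)=(n-k)g_I(k)$, and $r=0$ for $Y$. Equating expected numbers of entrances and exits gives, for $0\le k\le n$,
\begin{align}
(k+\alpha)g_R(k)&=g_I(k)+(k+1)g_R(k+1),\label{eq:bR}\\
(1+\la)kg_S(k)+1_{\{k=0\}}&=\alpha g_R(k)+(k+1)g_S(k+1),\label{eq:bS}\\
\la s(k)&=(k+1)(g_I+g_R+g_S)(k+1).\label{eq:flux}
\end{align}
The last identity holds because the number of infected leaves starts and ends at $0$, so it steps from $k$ to $k+1$ as often as it steps back.

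The root recovers at rate $1$, so $g_I(k)=\E\sum_{i\le N}1_{\{K_i=k\}}$. For $Y$, the numbers $g_I(k)$, $kg_R(k)$, $kg_S(k)$ solve \eqref{eq:rec} up to a common factor, and the case $k=0$ gives $g_I(0)+g_R(1)+g_S(1)=1$. Hence
$$\E N_Y=\cN.$$

For $0\le w\le1$ define
\begin{gather*}
U=\sum_kg_I(k)(1-w)^k,\qquad W=\alpha\sum_kg_R(k)(1-w)^k,\qquad V=\sum_kr(k)(1-w)^k,\\
H=\sum_kkg_S(k)(1-w)^{k-1},\qquad T=H-W'/\alpha.
\end{gather*}
These polynomials are nonnegative, nonincreasing and convex on $[0,1]$, and $U>0$. Equations \eqref{eq:bR}--\eqref{eq:flux} become
\begin{gather}
U=W+\frac{wW'}\alpha,\qquad\text{that is,}\qquad W(w)=\alpha\int_0^1u^{\alpha-1}U(uw)\,du,\label{eq:UW}\\
(a-w)H=\beta(W-1),\label{eq:H}\\
(1-aw)U'+anU=\beta T+aV.\label{eq:U}
\end{gather}
In particular, $W\ge U$, the function $w^\alpha W$ is increasing, and
$$U(0)=W(0)=\E N,\qquad W(a)=1.$$

\subsection{A comparison principle}
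\begin{lemma}\label{lm:comp}
Let $D$ be bounded and $C^1$ on $(0,w_0)$, and let $c$ be continuous on $[0,w_0)$ with $c(0)<0$. If $wD'\le cD$, then $D\le0$.
\end{lemma}
\begin{proof}
The function $D(w)\exp\big(\int_w^{w_0/2}c(u)\,du/u\big)$ is nonincreasing and tends to $0$ as $w\to0$.
\end{proof}

\section{Proof of the upper bounds}\label{sec:upper}

\subsection{The number of rounds}
Put $\rho=U/W\in(0,1]$. For $0\le w\le a$ we also use the variable $z$ and the function $\mu$ given by
$$z=\frac{anw}{\alpha(1-aw)}\in[0,z_*],\qquad z_*=\frac{\alpha_c}\alpha,\qquad \mu=\alpha(1-aw)=\frac{\alpha n}{n+\alpha z}.$$
A dot denotes $d/dz$, and $b=1/(1+2\la)$.

\begin{lemma}\label{lm:upper}
We have $\E N\le1/q$, $\ \E\sum_{i\le N}K_i\le an\,\E N$, and $\rho\ge(1-z)^+$.
\end{lemma}
\begin{proof}
By \eqref{eq:U}, $U(w)(1-aw)^{-n}$ is nondecreasing. Hence $U\ge(1-aw)^n\,\E N$, and \eqref{eq:UW} gives $1=W(a)\ge q\,\E N$. The second claim is $-U'(0)\le anU(0)$. For the third, the same monotonicity gives
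$$U(uw)\le U(w)\big(1+\alpha z(1-u)/n\big)^n\le U(w)\,u^{-\alpha z},\qquad 0<u\le1.$$
So $W\le U/(1-z)$ when $z<1$.
\end{proof}

By \eqref{eq:UW}, $wW'/W=-\alpha(1-\rho)$, and so $w\rho'=wU'/W+\alpha\rho(1-\rho)$. Substitute \eqref{eq:H} and \eqref{eq:U}, and use $\alpha\,dw/w=\mu\,dz/z$ and $\beta^2w/(a-w)=bz/(z_*-z)$. This gives
\begin{gather}
z\dot\rho=\mu\rho(1-z-\rho)+\beta(1-\rho)+\frac{bz}{z_*-z}\Big(1-\frac1W\Big)+\Delta,\qquad \Delta=\frac{awV}W\ge0,\label{eq:ric}\\
\log W=\int_z^{z_*}\mu(1-\rho)\,\frac{dz}z.\label{eq:logW}
\end{gather}
For $Y$ we have $\Delta=0$. Thus $D=\rho_X-\rho_Y$ satisfies $D(0)=0$ and
\begin{equation}\label{eq:D}
z\dot D=\big[\mu(1-z-\rho_X-\rho_Y)-\beta\big]D+\frac{bz}{z_*-z}\Big(\frac1{W_Y}-\frac1{W_X}\Big)+\Delta_X.
\end{equation}
Let $z_0\le z_*$ be the first point at which $W_X=W_Y$. By \eqref{eq:logW},
\begin{equation}\label{eq:ratio}
\log\frac{\E N_Y}{\E N_X}=\int_0^{z_0}\mu D\,\frac{dz}z.
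\end{equation}

\begin{lemma}\label{lm:XY}
We have $\E N_X\le\E N_Y$.
\end{lemma}
\begin{proof}
Otherwise $W_X>W_Y$ on $[0,z_0)$. Lemma \ref{lm:comp}, applied to $-D$ in \eqref{eq:D}, gives $D\ge0$ there. This contradicts \eqref{eq:ratio}.
\end{proof}

\subsection{From rounds to survival time}
Summing the occupation times of the states with an infected vertex gives
\begin{equation}\label{eq:tau}
\E\tau=\E N+\frac{\E N-W(1)}\alpha+\int_0^1H\,dw.
\end{equation}
The expected time for $k$ infected leaves to recover is $h_k$, so also
\begin{equation}\label{eq:harm}
1+\E h_{K_1}\le\E\tau\le\E\sum_{i\le N}(1+h_{K_i}).
\end{equation}
By \eqref{eq:H}, we have $H\le H(0)\le(\E N-1)/a$, and $H\le1/(w-a)$ for $w>a$. Splitting at $2a$,
\begin{equation}\label{eq:intH}
\int_0^1H\,dw\le2(\E N-1)+\log(1/a).
\end{equation}

\begin{lemma}\label{lm:time}
We have $\E\tau\approx\E N+(\E N-1)/\alpha+\log(2+an)$.
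\end{lemma}
\begin{proof}
Since $w^\alpha W$ increases, $1-\alpha\log(1/a)\le a^\alpha\le W(1)\le1$. By \eqref{eq:tau} and \eqref{eq:intH},
$$\E N+\frac{\E N-1}\alpha\le\E\tau\le3\,\E N+\frac{\E N-1}\alpha+2\log(1/a).$$
This gives the upper bound if $y\ge1$ or $a^2\ge1/2$. In the remaining case $q\ge(1-a^2)^n\ge1/4$. Then \eqref{eq:harm}, Lemma \ref{lm:upper} and Jensen's inequality give $\E\tau\le4(2+\log(1+an))$.

For the lower bound, given $\xi_1\in[1,2]$, the variable $K_1$ dominates $\mathrm{Bin}(n,ae^{-2})$. Since
\begin{equation}\label{eq:bin}
\E h_{\mathrm{Bin}(n,p)}=\int_0^1\frac{1-(1-pw)^n}w\,dw\gtrsim\log(1+np),
\end{equation}
\eqref{eq:harm} gives $\E\tau\gtrsim\log(2+an)$.
\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}

\subsection{The number of immune leaves}
\begin{lemma}\label{lm:tag}
For every $k$ we have $\alpha r(k)\le(1+2\la)s(k)$. If $\alpha>1+\la$, then also
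$$(\alpha-1-\la)\,r(k)\le(k+1)g_I(k+1).$$
\end{lemma}
\begin{proof}
Only $X$ needs a proof. Tag one leaf. Let $\mathcal T$ be the set of configurations of the other vertices, except those with a susceptible root and no infected leaf. Let $L$ be the generator of the SIRS process on the remaining star, restricted to $\mathcal T$. For $\theta>0$, the matrix $(\theta-L)^{-1}$ has nonnegative entries.

Let $g^S,g^I,g^R$ be the row vectors on $\mathcal T$ obtained from $g$ by fixing the state of the tagged leaf. Their balance equations give, entrywise,
$$g^R(\alpha-L)=g^I,\qquad g^S(\la-L)\ge\alpha g^R,\qquad g^I(1+\la-L)\ge0.$$
Indeed, a tagged leaf that is not infected has no effect on the other vertices. A susceptible one is infected at rate at most $\la$. An infected one adds exits at total rate at most $1+\la$, by recovering or by infecting the root. For the two inequalities we have dropped the remaining entrances, which are nonnegative.

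It follows that
$$\big(g^I+(1+\la)g^S-\alpha g^R\big)(1+\la+\alpha-L)\ge\alpha g^I+(1+\la)\alpha g^R-\alpha g^I-\alpha(1+\la)g^R=0.$$
Hence $\alpha g^R\le g^I+(1+\la)g^S$. Similarly, $\big(g^I-(\alpha-1-\la)g^R\big)(\alpha-L)\ge0$, and hence $(\alpha-1-\la)g^R\le g^I$.

Now sum over the choice of the tagged leaf, and over the elements of $\mathcal T$ with an infected root and $k$ infected leaves. The vectors $g^S,g^R,g^I$ give $s(k)$, $r(k)$ and $(k+1)g_I(k+1)$. Finally, $(k+1)g_I(k+1)\le\la s(k)$ by \eqref{eq:flux}.
\end{proof}

\subsection{Slow deimmunization}
\begin{proposition}\label{prop:slow}
If $\alpha\le2(1+\la)$, then $\E N\approx1/q$. For every $\alpha$, we have $\E N\approx_\alpha(1+y)^\alpha$, and for $0\le w\le a$,
\begin{equation}\label{eq:dom}
U(w)\lesssim_\alpha\frac{\E N}{(1+anw)^{\alpha+1}},\qquad W(w)\lesssim_\alpha\frac{\E N}{(1+anw)^\alpha}.
\end{equation}
\end{proposition}
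\begin{proof}
By Lemma \ref{lm:tag}, $\la s(k)\ge\la'(n-k)g_I(k)$ with $\la'=\la\alpha/(\alpha+1+2\la)$. Put
$$p=\frac{\la'}{1+\la'}=\frac{a\alpha}{\alpha+1+a}.$$
Then \eqref{eq:flux} gives $(1-pw)U'+pnU\le(1-p)T$. By \eqref{eq:H} and convexity, $H\le-\beta W'$ on $[0,a]$, so $T\le(1+\alpha\beta)(W-U)/w$. Hence, for any $\kappa\ge(1-p)(1+\alpha\beta)$,
\begin{equation}\label{eq:hyp}
(1-pw)U'+pnU\le\kappa(W-U)/w\qquad\text{on }(0,a].
\end{equation}

Let $U_*=\E(1-pwB)^n$ and $W_*=\E(1-pwB')^n$, where $B\sim\Beta(\alpha+1,\kappa)$ and $B'\sim\Beta(\alpha,\kappa+1)$. The coefficients $c_j$ of $(pw)^j$ in $U_*$ satisfy
$$\frac{c_{j+1}}{c_j}=\frac{(j-n)(\alpha+1+j)}{(j+1)(\alpha+1+\kappa+j)},$$
and those of $W_*$ are $\alpha c_j/(\alpha+j)$. So this pair satisfies \eqref{eq:UW}, and satisfies \eqref{eq:hyp} with equality. Thus
$$w\rho'\le\alpha\rho(1-\rho)+\frac{\kappa(1-\rho)-pnw\rho}{1-pw},$$
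with equality for $\rho_*=U_*/W_*$. Lemma \ref{lm:comp}, with $c(0)=-\alpha-\kappa$, gives $\rho\le\rho_*$. Integrating $wW'/W=-\alpha(1-\rho)$, we obtain
$$W\le W_*\,\E N,\qquad U\le U_*\,\E N\qquad\text{on }[0,a].$$
Taking $\kappa=1+\alpha$ gives \eqref{eq:dom}, since $p\approx_\alpha a$. The case $w=a$, with Lemma \ref{lm:upper} and \eqref{eq:q}, gives $\E N\approx_\alpha(1+y)^\alpha$.

The density of $B'$ is at most $\alpha u^{\alpha-1}$ times
$$\frac{\Gamma(1+\alpha+\kappa)}{\Gamma(1+\alpha)\Gamma(1+\kappa)}=\prod_{j\ge1}\Big(1+\frac{\alpha\kappa}{j(j+\alpha+\kappa)}\Big)\le e^{2\alpha\kappa}.$$
After a change of variable, $1/\E N\le W_*(a)\le e^{2\alpha\kappa}(a/p)^\alpha q\le e^{2\alpha\kappa+2}q$. If $\alpha\beta\le2$, then $1-p\le\beta+2/\alpha\le4/\alpha$, so we may take $\kappa=12/\alpha$. With Lemma \ref{lm:upper}, this proves the first claim.
\end{proof}

\subsection{Fast deimmunization}
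\begin{proposition}\label{prop:fast}
If $\alpha\ge2(1+\la)$, then $\E N_X\ge e^{-16}\,\E N_Y$.
\end{proposition}
\begin{proof}
We first bound $\Delta_X$. Lemma \ref{lm:tag} gives $V\le-2U'/\alpha$. By \eqref{eq:U}, $-wU'\le\alpha zU$. Differentiating the integral in \eqref{eq:UW} and using convexity gives $-W'\ge-\alpha U'/(\alpha+1)$, so also $-wU'\le(\alpha+1)W$. Since $\alpha\ge2$, we get $\Delta_X\le\min\{2z\rho_X,3\}$. Put
$$\chi=\rho_X+(z-1)^+,\qquad \bar D=\frac2\mu\min\Big\{2z,\frac8z\Big\}.$$
Considering $z\le2$ and $z\ge2$ separately, we see that $\Delta_X\le\mu\chi\bar D/2$.

By Lemma \ref{lm:XY}, $W_X<W_Y$ on $[0,z_0)$. Since $\rho_Y\ge(1-z)^+$, equation \eqref{eq:D} shows that at any point of $(0,z_0)$ where $D>\bar D$,
$$z\dot D\le-\mu\chi D+\Delta_X\le-\mu\chi\bar D/2.$$
On the other hand, $\bar D$ increases for $z<2$. For $z>2$ we have $z\dot{\bar D}=-\mu\bar D/\alpha\ge-\mu\chi\bar D/2$. So $D-\bar D$ starts at $0$ and is nonincreasing wherever it is positive. Hence $D\le\bar D$, and \eqref{eq:ratio} is at most $2\int_0^\infty\min\{2,8/z^2\}\,dz=16$.
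\end{proof}

\subsection{Proof of Theorem \ref{thm:order}}
Lemma \ref{lm:XY} and Propositions \ref{prop:slow} and \ref{prop:fast} give $\E N_X\approx\E N_Y=\cN$ for all parameters. For $\alpha\ge1$, the theorem now follows from Lemma \ref{lm:time}.

Let $\alpha\le1$ and $\theta=(1+y)^\alpha$. By Proposition \ref{prop:slow} and \eqref{eq:q}, $\E N\approx\theta$. If $\theta$ exceeds a large absolute constant, then $\E N-1\approx\theta-1$, and Lemma \ref{lm:time} applies. Otherwise $q\approx1$ and $(\theta-1)/\alpha\lesssim\log(1+y)$. Also
$$\frac{\E N-1}\alpha\le\frac{1-q}{\alpha q}\lesssim\int_0^1\min\{1/u,y\}\,du\le1+\log(1+y).$$
So both sides of the claim are of order $\log(2+an)$. \qed

\section{Proof of the sharp asymptotics}\label{sec:sharp}

In this section $\alpha$ is fixed and constants may depend on it. To prove uniformity in $\la$, it suffices to treat sequences $\la=\la_n$ along which $y$ converges in $[0,\infty]$.

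\subsection{The limiting chain}\label{sec:limit}
Let $\mathcal P$ be the transition operator of \eqref{eq:chain}, and let $\|\cdot\|$ be the $\ell^1$ norm. Every row of $e^{\zeta Q_0}$ gives the state $S$ mass at least $\theta(\zeta)$, where $\theta$ is the distribution function of a sum of independent $\Exp(1)$ and $\Exp(\alpha)$ variables. So a step contracts distances by the factor $1-\theta(\zeta)$, and $\mathcal P$ contracts Lipschitz constants by $1-c$, where
$$c=\E\theta(\zeta)=\frac1{2(1+\alpha)}.$$
As usual for iterated random functions \cite{DF}, the chain converges to a unique stationary law.

For $Y$, a step sends $Z$ to $1-(1-Ze^{-\zeta})e^{-\xi/\beta}$, where $e^{-\zeta}\sim\Beta(\alpha,1)$ and $e^{-\xi/\beta}\sim\Beta(\beta,1)$. The product of independent $\Beta(s,1)$ and $\Beta(s+1,t)$ variables is $\Beta(s,t+1)$. Applying this twice shows that $Z\sim\Beta(\alpha+1,\beta)$, a law familiar from on--off models of gene expression \cite{PY}. Hence
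$$\E Z^{-\alpha}=\frac{\Gamma(1+\alpha+\beta)}{\Gamma(1+\alpha)\Gamma(1+\beta)},$$
which gives the formula for $A_Y$.

For $X$, the chain samples the flow $\frac d{dt}\x=\x Q_{\sigma(t)}$, where $\sigma$ alternates between $1$ and $0$ after $\Exp(1)$ and $\Exp(\alpha)$ times. In stationarity $\x(I)\le\la$ and $\x(R)\le\la/\alpha$, so $\x(S)=1-O(\la)$. Since $\frac d{dt}\x(I)=\la\sigma\x(S)-\x(I)$, at the end of a period with $\sigma=1$ we have
$$Z=(1+O(\la))\int_0^\infty e^{-t}\sigma(-t)\,dt.$$
The integral solves the recursion for $Y$ with $\beta=1$, so it is $\Beta(\alpha+1,1)$. This gives the formula for $A_X$ when $\la$ is small. For other $\la$ it follows from $A\approx1$, which is proved next.

\subsection{The law of the number of rounds}
\begin{proposition}\label{prop:N}
Let $G=\Gamma(1+\alpha)\E Z^{-\alpha}$ and $\bar N=y^\alpha/G$. Then $G\approx1$. If $y\to\infty$, then $\E N\sim\bar N$, and $N/\bar N$ converges in distribution to $\Exp(1)$.
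\end{proposition}
\begin{proof}
Assume $y\to\infty$. Restart the process from its initial configuration at the end of every failed round; compare the sustained process of \cite{LNY}. Let $\x_i$ be the empirical distribution of the states of the leaves at the $i$-th recovery of the root. This is a regenerative Markov chain. Its stationary law $\pi$ is the Ces\`aro limit of the laws of $\x_i$, and satisfies $\E\sum_{i\le N}f(\x_i)=\pi(f)\,\E N$.

\emph{Step 1: a moment bound.} Let $B_i=n(1-\x_i(S))$. Each of these $B_i$ leaves is susceptible after the immune period of the root with probability at least $\theta(\zeta_i)$. The number of infections in the next infectious period is dominated by a Poisson variable of mean $\la n\xi_{i+1}$. So
$$(\E B_{i+1}^2)^{1/2}\le\sqrt{1-c}\,(\E B_i^2)^{1/2}+C\la n.$$
As $B_i\le n$, we get $(\E B_i^2)^{1/2}\lesssim an$ for all $i$. The same bound holds under $\pi$.

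\emph{Step 2: one round.} Let $\Pi_i=e^{\zeta_iQ_0}e^{\xi_{i+1}Q_1}$. We claim that
\begin{equation}\label{eq:step}
\E_\pi\|\x_2-\x_1\Pi_1\|=o(a).
\end{equation}
Let $\x'$ and $\x''$ be the empirical distributions at the end of the immune period and at the start of the next round. Stochastic matrices contract $\|\cdot\|$, so
$$\|\x_2-\x_1\Pi_1\|\le\|\x'-\x_1e^{\zeta_1Q_0}\|+\|\x''-\x'\|+\|\x_2-\x''e^{\xi_2Q_1}\|.$$
During an immune or infectious period of given length, the leaves move independently. The conditional variances of the numbers of infected and immune leaves are therefore at most their conditional means. By Step 1, the first and third terms have mean $O(\sqrt{an}/n)=o(a)$.

For the second term, we count the leaves that change state. While the root is susceptible, the expected number of leaves that recover is at most $1/\la=o(an)$. Let $\eta$ be the waiting time for reinfection of the root, with $\eta=\infty$ if the round fails. Under $\pi$, the variable $n\x'(I)$ has law $\alpha g_R/\E N$. So for fixed $t>0$, by \eqref{eq:dom},
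$$\P_\pi(\eta>t)=W\big(a(1-e^{-t/\beta})\big)/\E N\to0.$$
At most $B_1$ leaves are immune in $\x'$. Each changes state with conditional probability at most $\E[1-e^{-\alpha\eta}\mid\x']$, and this includes a change caused by a restart. By Cauchy--Schwarz and Step 1, the expected number that do so is $o(an)$. This proves \eqref{eq:step}.

\emph{Step 3: averaging.} Fix $t>0$ and let $f(\x)=e^{-t\x(I)/a}$. The function $F=\sum_{l\ge0}(\mathcal P^lf-\E e^{-tZ})$ is $t/(ca)$-Lipschitz, and $F-\mathcal PF=f-\E e^{-tZ}$. The matrix $\Pi_i$ is independent of $\x_i$ and $\{N\ge i\}$ jointly. Hence, for $1\le j\le\infty$,
$$\E\sum_{i\le N\wedge j}\big(f(\x_i)-\E e^{-tZ}\big)=\E\big[F(\x_1)-F(\x_{(N\wedge j)+1})\big]+\E\sum_{i\le N\wedge j}\big[F(\x_{i+1})-F(\x_i\Pi_i)\big].$$
The first term on the right is $O(t)$ by Step 1, since $\x_{N+1}$ has the law of $\x_1$. The second is $o(\E N)$ by \eqref{eq:step}. Also $(1-t/(an))^k-e^{-tk/(an)}\to0$ uniformly in $k$. Thus, uniformly in $j$,
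$$\Phi_j(t):=\frac1{\E N}\,\E\sum_{i\le N\wedge j}\Big(1-\frac t{an}\Big)^{K_i}=\frac{\E(N\wedge j)}{\E N}\,\E e^{-tZ}+o(1).$$

\emph{Step 4: the failure probability.} By \eqref{eq:dom}, $\Phi_j(t)\le U(t/(an))/\E N\lesssim(1+t)^{-\alpha-1}$ for $t\le y$. Taking $j=\infty$ and $n\to\infty$ with $\la$ fixed shows that $\E e^{-tZ}$ obeys the same bound, uniformly in $\la$. Note that $\alpha\int_0^\infty t^{\alpha-1}\E e^{-tZ}dt=G$ and $\E N\approx y^\alpha$. So \eqref{eq:fail} and dominated convergence give, uniformly in $j$,
$$\P(N\le j)=\frac{\E N}{y^\alpha}\,\alpha\int_0^yt^{\alpha-1}\Phi_j(t)\,dt=\frac{\E(N\wedge j)}{\bar N}+o(1).$$
The case $j=\infty$ gives $\E N\sim\bar N$. Applied with $\la$ fixed, it also gives $G\approx1$ uniformly in $\la$. Finally, $\Psi(s)=\P(N>s\bar N)$ satisfies $1-\Psi(s)=\int_0^s\Psi+o(1)$ uniformly in $s$. By Gronwall's inequality, $\Psi(s)\to e^{-s}$.
\end{proof}

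Since $A=(1+1/\alpha)/G$, we have $A\approx1$ and $Ay^\alpha=(1+1/\alpha)\bar N$.

\subsection{Proof of Theorem \ref{thm:sharp} when $y\to\infty$}
Since $H$ is nonincreasing, \eqref{eq:H} and \eqref{eq:dom} give
\begin{equation}\label{eq:small}
\int_0^{2a\wedge1}H\le4\int_0^{a/2}H\le\frac8a\int_0^{a/2}W\lesssim\E N\int_0^1\frac{du}{(1+yu)^\alpha}=o(\bar N).
\end{equation}
For $w\ge a$, integrating $(w^\alpha W)'=\alpha w^{\alpha-1}U$ from $a$ to $w$ gives
\begin{equation}\label{eq:tail}
0\le W(w)-(a/w)^\alpha\le U(a)\lesssim1/y.
\end{equation}
By \eqref{eq:H} and \eqref{eq:tail}, $\int_{2a\wedge1}^1H=(1+o(1))\log(1/a)+O(1)$. Moreover, $J(an)-\log(1/a)=\log y+O(1)=o(y^\alpha)$. The formula for $\E\tau$ now follows from \eqref{eq:tau} and Proposition \ref{prop:N}.

For the limit law, write
$$\tau^*=\sum_{i\le N}(\xi_i+\zeta_i)+\Sigma+\eta^*.$$
Here $\Sigma$ is the time the root spends susceptible in successful rounds, and $\eta^*$ is the time it spends susceptible in the failed round. By the law of large numbers and Proposition \ref{prop:N}, the first sum divided by $Ay^\alpha$ converges in distribution to $\Exp(1)$. Next, by \eqref{eq:small},
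$$\E\Sigma=\sum_kg_S(k)(1-\beta^k)=\int_0^aH=o(\bar N).$$
Finally, for $t\ge0$, \eqref{eq:tail} gives
$$\P(\eta^*\le t)=\sum_k\alpha g_R(k)\big[\beta(1-e^{-t/\beta})\big]^k=W(a+\beta e^{-t/\beta})=(1+\la^{-1}e^{-t/\beta})^{-\alpha}+O(1/y).$$
So $\eta^*-\log(1/a)$ is tight. Since $0\le\E(\tau^*-\tau)\le1/\alpha$ and $\log(an)-\log(1/a)=o(y^\alpha)$, the limit law follows.

\subsection{Proof of Theorem \ref{thm:sharp} when $y$ is bounded}
Here $\la\to0$. Given $\xi_1$, the variable $K_1$ is $\mathrm{Bin}(n,p)$, where
$$e^{-\la\xi_1}\la(1-e^{-\xi_1})\le p\le\la(1-e^{-\xi_1}).$$
The variable $1-e^{-\xi_1}$ is uniform on $[0,1]$, so the identity in \eqref{eq:bin} gives
$$1+\E h_{K_1}\sim1+\int_0^1\!\!\int_0^1\frac{1-e^{-anuw}}w\,dw\,du=J(an).$$
Also $Ay^\alpha=o(J(an))$, because either $y\to0$ or $an\to\infty$. By \eqref{eq:harm}, only the upper bound on $\E\tau$ remains.

If $y$ has a positive limit, then $\E N=O(1)$. In this case \eqref{eq:tau} and \eqref{eq:intH} give $\E\tau\le\log(1/a)+O(1)\sim J(an)$.

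If $y\to0$, then $\delta:=\E N-1\le1/q-1\to0$. By Jensen's inequality and Lemma \ref{lm:upper}, the terms with $i\ge2$ in \eqref{eq:harm} sum to at most
$$\delta\big(2+\log(1+an\,\E N/\delta)\big)=o(J(an)).$$
This completes the proof. \qed

\section{Proof of Theorem \ref{thm:trans}: a detailed analysis for large $\alpha$}\label{sec:trans}

We work with $Y$ on the interval $0<z<z_*$, and put
$$x=|1-z|,\qquad \ell=z\wedge1,\qquad t=1-z/z_*,\qquad \phi=\rho-(1-z)^+.$$
By Lemma \ref{lm:upper}, $0\le\phi\le\ell$. Since $\mu\le\alpha$ and $\mu z\le y$, we have $\mu\ell\le m$. Direct integration gives $\int_0^{z_*}\mu\ell\,dz/z=\Lambda$. So \eqref{eq:ric} and \eqref{eq:logW} become
\begin{gather}
z\dot\phi+\mu\phi(x+\phi)=F:=z1_{\{z<1\}}+\beta(\ell-\phi)+\frac{bz}{z_*-z}\Big(1-\frac1W\Big),\label{eq:phi}\\
\log W=\int_z^{z_*}\mu(\ell-\phi)\frac{dz}z,\qquad \Lambda-\log\cN=\int_0^{z_*}\mu\phi\,\frac{dz}z\ge0.\label{eq:loss}
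\end{gather}

\subsection{A bound for all parameters}
We prove (i). Let $M=(8+m)^{1/3}$ and $\omega=\min\{1/x,\ M,\ M^{3/2}t^{1/2}\}$. Multiply \eqref{eq:phi} by $\omega/z$ and integrate. The weight $\omega$ is unimodal and vanishes at $z_*$, while $\phi(0)=0$ and $0\le\phi\le1$. So $-\int\omega\dot\phi=\int\phi\,d\omega\le M$, and
$$\int\omega\mu\phi(x+\phi)\frac{dz}z\le M+2\int\frac{\omega\,dz}{z\vee1}+\int_0^1\frac{\omega\,dt}t.$$
The first integral on the right is $O(\log M)$. In the second, the range $t\le1/M$ contributes at most $2M$. The range $t\ge1/M$ contributes $O(M)$ by Cauchy--Schwarz, because $\int_0^1\omega^2dt\le8M$ (consider $z_*\ge1/2$ and $z_*<1/2$ separately). So the left side is $O(M)$.

We now bound the last integral in \eqref{eq:loss}, by splitting it into three parts.
\begin{itemize}
\item Where $\omega=1/x$, we have $\phi\le\omega\phi(x+\phi)$. This part is $O(M)$.
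\item Where $\omega<1/x$ and $z\ge1/2$, use $\phi\le\omega\phi^2+1/\omega$ and $\mu\le2m$. Here either $\omega=M$ and $x<1/M$, or $\omega=M^{3/2}t^{1/2}$ and $t\le1/M$. In both cases $\int dz/(z\omega)\lesssim M^{-2}$. This part is $O(M+m/M^2)=O(M)$.
\item Where $\omega<1/x$ and $z<1/2$, we have $\omega<2$, and so $t<4/M^3$. Since $\mu\phi\le m$, this part is $O(1)$.
\end{itemize}
This proves (i).

\subsection{Away from the transition}
We prove (ii). Constants may depend on $\ep$, and we assume $\ep\le1/2$. By (i), we may assume that $m$ is large. Put $\delta=m^{-1/2}$, $\bar x=x\wedge1$ and $\ell_*=z_*\wedge1$. The hypothesis $|z_*-1|\ge\ep$ implies $\max\{\bar x,t\}\gtrsim1$.

\emph{Step 1: a barrier.} We claim that, for a large constant $C$,
\begin{equation}\label{eq:barrier}
\phi\le\bar\phi:=\frac{C\ell}m\Big(\frac1{\bar x+\delta}+\frac1t\Big).
\end{equation}
Recall that $\mu$ decreases, $\mu z$ increases, and $\mu(z_*)=y/z_*$. It follows that $\mu\ge m/3$ for $z\le2$, and that $\mu x\ge m\bar x/(3\ell_*)$ everywhere. Also $F\le3\ell/(\ell_*t)$.

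The derivative of $\bar\phi$ is nonnegative outside $1<z<2$. On that interval,
$$z\dot{\bar\phi}\ge-\frac{2C}{m(x+\delta)^2}\ge-\frac12\mu\bar\phi^2$$
if $C\ge12$. Where $x\ge\delta$, we have $\mu x\bar\phi\ge\frac{C\ell}{3\ell_*}(\frac12+\frac{\bar x}t)>F$ for large $C$. Where $x<\delta$, we have $F\lesssim1$ and $\frac12\mu\bar\phi^2\ge C^2/96>F$. So $\bar\phi$ is a strict supersolution of \eqref{eq:phi} vanishing at $0$, and \eqref{eq:barrier} follows.

\emph{Step 2: error terms.} Let $\omega=1/(x\vee\delta)$. Multiplying \eqref{eq:phi} by $\omega/z$ and integrating by parts gives
$$\int\mu\phi\frac{dz}z=\int\omega F\frac{dz}z+\int_{x<\delta}(1-\omega x)\mu\phi\frac{dz}z+\int\phi\dot\omega\,dz-(\omega\phi)(z_*)-\int\omega\mu\phi^2\frac{dz}z.$$
All terms on the right except the first are $O(1)$, and so is $\int\omega\phi\,dz/z$. To see this, we consider two regions.
\begin{itemize}
\item The region $x\le\ep/2$ is empty unless $z_*>1$. There $\mu\approx m$ and $\phi\lesssim1/(m(x+\delta))$. The terms are bounded by multiples of $\int_0^1dx/(m(x+\delta)^3)$ and $\int_0^\delta dx/(x+\delta)$.
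\item Elsewhere, $\omega\lesssim1/(z\vee1)$, $\int|\dot\omega|\lesssim1$ and $\phi\lesssim\ell\min\{1,1/(mt)\}$. The quadratic term is at most a multiple of $m\int\min\{1,(mt)^{-2}\}(z\vee1)^{-2}dz\lesssim1$. The others need only $\phi\le\ell$.
\end{itemize}
Evaluating the first two terms of $F$, we obtain
$$\Lambda-\log\cN=\big(\tfrac12+\beta\big)1_{\{z_*>1\}}\log m+b\int\frac{\omega(1-1/W)}{z_*-z}\,dz+O(1).$$

\emph{Step 3: the two singular points.} Suppose $z_*>1$ and $x\le\ep/2$. Restricting the first integral in \eqref{eq:loss} to $[1+\ep/2,1+3\ep/4]$ and using \eqref{eq:barrier} gives $\log W\gtrsim m$. So this region contributes $b\log m/(z_*-1)+O(1)$.

Now let $t\le t_0$, for a small constant $t_0$. Here $\omega=1/|z_*-1|+O(t)$ and $\beta m/2\le\mu\ell\le m$. By \eqref{eq:barrier}, $\phi\le\ell/2$ when $t\ge C'/m$. So \eqref{eq:loss} gives
$$\beta(mt-C')/4\le\log W\le2mt.$$
Consequently $\int_0^{t_0}(1-1/W)\,dt/t=\log m+O(1+\log(1/\beta))$. Since $b\le\beta$, this region contributes $b\log m/|z_*-1|+O(1)$.

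The rest of the integral is at most a multiple of $z_*^{-1}\int_0^{z_*}dz/(z\vee1)\le1$. Adding the contributions gives $\Lambda-\log\cN=\gamma\log m+O(1)$, which proves (ii).

\subsection{At the transition}
We prove (iii). Constants may depend on $\la$. Here $z_*=1$ and $\mu\approx m\approx n$, so the upper bound is (i). Put $\delta=n^{-1/3}$. For $z\le1-\delta$, part (i) and \eqref{eq:loss} give $\log W\ge cn\delta-Cn^{1/3}\ge1$ when $n$ is large. So on $[1-2\delta,1-\delta]$, equation \eqref{eq:phi} gives
$$\dot\phi\ge c/\delta-Cn\phi(\delta+\phi).$$
Since $n\delta^2=1/\delta$, the function $c_1(z-1+2\delta)$ is a subsolution on this interval for a small constant $c_1>0$. It vanishes at the left endpoint, so it lies below $\phi$. By \eqref{eq:loss}, $\Lambda-\log\cN\gtrsim n\delta^2=n^{1/3}$. \qed

\end{document}
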